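\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bH}{\mathbf H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Confidence bands for the jump curve in bivariate regression:\\
an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained analysis of the uniform confidence band of
Bengs, Eulert and Holzmann (2019) for the edge in a noisy $n\times n$ image.
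Gaussian approximation and anti-concentration are replaced by a union bound and
by the independence of disjoint kernel windows. The original theorem cannot be
kept verbatim: the estimator has a curvature bias of order $h^2$, and at the
bandwidths $h$ assumed there the probability of covering a curved edge tends to
zero. After two minor repairs, to the search range and to the kernel condition,
we prove the stated conclusion, with coverage tending to one, for straight edges
at all the original bandwidths and for every $C^2$ edge in a range of bandwidths
$h=O(n^{-1/2})$. At all these bandwidths the band covers an explicitly smoothed
edge. Uniform rates and point-wise asymptotic normality follow from the same
argument.
\end{abstract}

\section{Introduction}

Locating an edge in a noisy image is a regression problem in which the
parameter of interest is a curve of discontinuity. Its minimax theory is
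developed by Korostelev and Tsybakov \cite{KT}. A practical estimator, going
back to M\"uller and Song \cite{MS} and Qiu \cite{Q}, shifts and rotates a
kernel window until the averages over its two halves differ most.

Confidence bands for smooth curves are usually derived from a Gaussian
approximation, followed either by an extreme value limit, as in Bickel and
Rosenblatt \cite{BR}, or by an anti-concentration inequality, as in
Chernozhukov, Chetverikov and Kato \cite{CCK}. Deheuvels and Mason \cite{DM}
take another route. They identify the leading term of the maximal error and
enlarge it slightly, which gives bands whose coverage tends to one; see also
Mokkadem and Pelletier \cite{MP}.

For edges, Hall and Rau \cite{HR} construct bands around a local likelihood
estimator and analyze its bias. Bengs, Eulert and Holzmann \cite{BEH} treat the
rotated difference kernel estimator. Their main result, Theorem~3 of
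\cite{BEH}, states that a multiplier bootstrap band, inflated by a factor
$1+t_n$ with $t_n\to0$ and $t_n\sqrt{\ln n}\to\infty$, has asymptotic coverage
at least $1-\alpha$. The proof couples the errors and the multipliers with a
Wiener sheet, compares Gaussian processes by entropy bounds, and then applies
the inequality of \cite{CCK}. We know of no other approach to this result.

Our starting point is that the inflation adds a diverging amount to the critical
value, so that it is enough to compare the maximal error with the bootstrap
quantile up to a bounded term. With $\ell_n=\sqrt{2\ln(1/h)}$, a union bound
shows that the standardized maximal error is at most $\ell_n+O_P(1)$. Since
there are of order $1/h$ disjoint windows, the quantile is at least $\ell_n-3$.
These two bounds give the coverage. The idea is that of the bands in \cite{DM},
applied here to a bootstrap critical value. Our linearization is the standard
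one for M-estimators, as in \cite{BEH}, but it treats the contrast and all its
required derivatives at once. The only probabilistic results we quote are
Bernstein's inequality and Lyapunov's central limit theorem.

The argument also shows that \emph{Theorem~3 of \cite{BEH} is false as stated}.
The estimator is centered at a local average of the edge, which differs from the
edge by a term of order $h^2$. Such a displacement of curved edges is familiar
in computer vision \cite{VV,Me}. The bandwidths of \cite{BEH} make it larger
than the width of the band. We therefore prove a corrected theorem, which
contains both the positive statement and this counterexample. Two further, minor
changes to the setting are explained in Remark~\ref{rem:ass}. Statement numbers
from \cite{BEH} refer to its arXiv version, and none of its results is used in
our proofs.

Section~\ref{sec:model} defines the model and the estimators.
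Section~\ref{sec:theory} states the results and compares them with \cite{BEH},
and Section~\ref{sec:disc} comments on their scope. All proofs are given in
Section~\ref{sec:proofs}.

Throughout, $I\subset(0,1)$ is a fixed compact interval of positive length, and
$\|\cdot\|$ is the supremum norm on $I$. Constants $C$ may change from line to
line and do not depend on $n$. The inequality $X_n\le a_n+O_P(1)$ means that the
positive part of $X_n-a_n$ is bounded in probability, and $\rightsquigarrow$
denotes convergence in distribution.

\section{Model and notation}\label{sec:model}

For $i=(i_1,i_2)\in\{1,\dots,n\}^2$ we observe
\begin{equation}\label{eq:model}
Y_i=m_\phi(\bx_i)+\eps_i,\qquad
m_\phi(x,y)=m(x,y)+\tau(x)\mathbf 1\{y\le\phi(x)\}.
\end{equation}
The deterministic design point $\bx_i$ lies in the cell
$[(i_1-1)/n,i_1/n]\times[(i_2-1)/n,i_2/n]$, which covers the usual regular
grids. The edge is the graph of $\phi:[0,1]\to(0,1)$, the jump height is
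$\tau:[0,1]\to(0,\infty)$, and the angle of the tangent is
$\psi(x)=\arctan\phi'(x)$.

Let $K(\bv)=K_1(v_1)K_2(v_2)$, let $R_\beta$ be the counterclockwise rotation by
the angle $\beta$, and put
\[
L(\bu,\beta)=K(R_{-\beta}\bu),\qquad
\dot L(\bu,\beta)=\partial_{u_2}L(\bu,\beta)
=\big\langle(\nabla K)(R_{-\beta}\bu),(\sin\beta,\cos\beta)\big\rangle .
\]
For a bandwidth $h=h_n$, the contrast is
\[
\hat M_n(\bz,\beta)=(nh)^{-2}\sum_iY_i\,L\{(\bz-\bx_i)/h,\beta\}.
\]
Let $J_h=[\sqrt2h,1-\sqrt2h]$. For $x\in I$, let
$(\hat\phi_n(x),\hat\psi_n(x))$ be any maximizer of $\hat M_n((x,y),\beta)$ over
$(y,\beta)\in J_h\times[-\pi/2,\pi/2]$, and let $\hat\tau_n(x)$ be the maximum.
Define $(\phi_n(x),\psi_n(x))$ in the same way from $\E\hat M_n$. We assume that
the maximizers are chosen measurably.

The variance of $\hat\phi_n$ is expressed through
\[
V^H(x)=\tau(x)\cos^2\{\psi(x)\}K_2'(0),\qquad V^S(x)=\nu\{\psi(x)\},
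\]
where, for even $K_1$ and odd $K_2$,
\[
\nu(\beta)=\int\dot L(\bu,\beta)^2\dd\bu
=\sin^2\beta\int(K_1')^2\int K_2^2+\cos^2\beta\int K_1^2\int(K_2')^2 .
\]
Replacing $(\tau,\psi)$ by $(\hat\tau_n,\hat\psi_n)$ gives $\hat V^H$ and
$\hat V^S$. All these definitions are those of \cite{BEH}, except that the
search range there is $[h,1-h]$.

\section{Asymptotic theory}\label{sec:theory}

The following four assumptions are in force throughout.

\begin{assump}[Errors]\label{a:err}
The $\eps_i$ are independent copies of a variable $\eps$ with $\E\eps=0$,
$\E\eps^2=\sigma^2>0$ and $\E|\eps|^5<\infty$.
\end{assump}

\begin{assump}[Smoothness]\label{a:smooth}
The functions $\phi$ and $\tau$ belong to $C^2[0,1]$, and $m$ belongs to
$C^2([0,1]^2)$.
\end{assump}

\begin{assump}[Bandwidth]\label{a:bw}
For some $C_1,C_2>0$ and all large $n$,
$\;C_1n^{-3/5}\ln n\le h\le C_2n^{-1/3}$.
\end{assump}

\begin{assump}[Kernel]\label{a:ker}
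The functions $K_1,K_2\in C^2(\R)$ vanish outside $[-1,1]$ and have Lipschitz
second derivatives. Moreover:
\begin{itemize}
\item[(a)] $K_1$ is even, positive on $(-1,1)$, and $\int K_1=1$;
\item[(b)] $K_2$ is odd, $\int_0^1K_2=1$, and $K_2'(0)>0$;
\item[(c)] $G(t)=\int_t^\infty K_2$ satisfies $|G(t)|<1$ for $t\ne0$.
\end{itemize}
\end{assump}

\begin{remark}[Assumptions]\label{rem:ass}
Assumptions~\ref{a:err}--\ref{a:bw} and \ref{a:ker}(a),(b) follow from those of
\cite{BEH}, where the bandwidth is restricted to
\begin{equation}\label{eq:oldbw}
C_1n^{-1/2}(\ln n)^\eta\le h\le C_2n^{-1/3},\qquad\eta>1 .
\end{equation}
Condition (c) is an addition. It holds whenever $K_2\ge0$ on $[0,1]$, in
particular for the kernel in the simulations of \cite{BEH}. The inequality
$G(t)<1$ is used in the proof of Lemma~2 of \cite{BEH}, but it does not follow
from (a) and (b). The search range $J_h$ keeps the rotated window inside the
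image. Section~\ref{sec:changes} shows that consistency can fail if either of
these two changes is omitted.
\end{remark}

The estimator is centered at the smoothed edge
\[
\phi^h(x)=\int\phi\{x+ht\cos\psi(x)\}K_1(t)\dd t .
\]
With $\mu=\int t^2K_1(t)\dd t>0$, Taylor's formula gives, uniformly on $I$,
\begin{equation}\label{eq:curv}
\phi^h(x)-\phi(x)=\tfrac12\mu h^2\cos^2\{\psi(x)\}\,\phi''(x)+o(h^2).
\end{equation}
We write
\[
\ell_n=\sqrt{2\ln(1/h)},\qquad e_n=\sqrt{\ln n}/(nh),\qquad r_n=h+e_n .
\]
By Assumption~\ref{a:bw}, $\ell_n$ is of order $\sqrt{\ln n}$ and
$r_n=O(n^{-1/3})$.

\begin{theorem}\label{th:rate}
In model \eqref{eq:model}, under Assumptions~\ref{a:err}--\ref{a:ker},
\[
\|\phi_n-\phi^h\|=O(1/n),\qquad
\|\hat\phi_n-\phi^h\|=O_P(\sqrt{\ln n}/n),\qquad
\|\hat\psi_n-\psi\|+\|\hat\tau_n-\tau\|=O_P(r_n).
\]
\end{theorem}

\begin{remark}[Rates]
If $nh^2=O(1)$, this gives all three rates of Theorem~1 of \cite{BEH}, without
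the condition $\int_0^1tK_2(t)\dd t=0$ imposed there for slope and height. Under
\eqref{eq:oldbw}, however, $\|\hat\phi_n-\phi\|$ is of exact order $h^2$ unless
$\phi''$ vanishes on $I$.
\end{remark}

The point-wise limit in Theorem~2 of \cite{BEH} is centered at $\phi_n$, and is
therefore unaffected by the curvature.

\begin{theorem}\label{th:clt}
In model \eqref{eq:model}, under Assumptions~\ref{a:err}--\ref{a:ker}, for every
$x\in I$,
\[
n\{\hat\phi_n(x)-\phi_n(x)\}\rightsquigarrow
\mathcal N\big[0,\ \sigma^2V^S(x)/\{V^H(x)\}^2\big].
\]
\end{theorem}

To define the band, take independent standard normal multipliers $\xi_i$,
independent of the data, and set
\[
Z^\xi_n(x)=\frac1{nh\{\hat V^S(x)\}^{1/2}}\sum_i\xi_i\,
\dot L\big[\{(x,\hat\phi_n(x))-\bx_i\}/h,\ \hat\psi_n(x)\big].
\]
For fixed $\alpha\in(0,1)$, let $q_n$ be the $(1-\alpha)$-quantile of
$\|Z^\xi_n\|$ given the data. (The unconditional quantile may be used instead,
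with the same proof.) Given an estimator $\hat\sigma_n$ and a sequence $t_n$,
the band of \cite{BEH} is the set of curves
\[
\mathcal C_n=\big\{g:\ T_n(g)\le(1+t_n)\hat\sigma_nq_n\big\},\qquad
T_n(g)=n\big\|\hat V^H(\hat\phi_n-g)/(\hat V^S)^{1/2}\big\| .
\]

\begin{theorem}\label{th:band}
In model \eqref{eq:model}, under Assumptions~\ref{a:err}--\ref{a:ker}, suppose
that $\hat\sigma_n/\sigma=1+O_P\{(\ln n)^{-1/2}\}$, that $t_n\to0$ and that
$t_n\sqrt{\ln n}\to\infty$. Then $q_n=O(\sqrt{\ln n})$, and the following hold.
\begin{itemize}
\item[(i)] $\Pr(g_n\in\mathcal C_n)\to1$ for all deterministic curves $g_n$ with
$n\|g_n-\phi^h\|=o(t_n\sqrt{\ln n})$. This applies to $g_n=\phi^h$ and to
$g_n=\phi_n$.
\item[(ii)] If $nh^2=O(1)$, or if $\phi$ is affine on a neighborhood of $I$,
then $\Pr(\phi\in\mathcal C_n)\to1$.
\item[(iii)] If $nh^2/\sqrt{\ln n}\to\infty$ and $\phi''(x_0)\neq0$ for some
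$x_0\in I$, then $\Pr(\phi\in\mathcal C_n)\to0$.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:comp}
Theorem~3 of \cite{BEH} asserts $q_n=O_P(\sqrt{\ln n})$ and
$\liminf_n\Pr(\phi\in\mathcal C_n)\ge1-\alpha$ under \eqref{eq:oldbw} and the
stronger condition $\hat\sigma_n/\sigma=1+o_P(1/\ln n)$. Part (ii) gives this
conclusion, with limit one, for all $C^2$ edges once the bandwidth is reduced,
and for straight edges without reducing it.

Every bandwidth in \eqref{eq:oldbw} satisfies the condition of (iii). A concrete
counterexample is $m\equiv0$, $\tau\equiv1$, $\phi(x)=3/5-(x-1/2)^2$, with
Gaussian errors and $K_2\ge0$ on $[0,1]$. It is also a counterexample with the
original search range; see Section~\ref{sec:changes}. The only edges that (ii)
and (iii) leave undecided under \eqref{eq:oldbw} are those that are affine on
$I$ but on no neighborhood of $I$.
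\end{remark}

\begin{remark}[Source of the discrepancy]
The proof of Lemma~3 of \cite{BEH} (display (3) in Section~A.2 of the
supplement) replaces the region below the edge by the region below its tangent.
In the rescaled window the two regions differ by an area of order $h$. This
produces the term \eqref{eq:curv}; see Lemma~\ref{lem:bias}. The original proof
does not extend to the smaller bandwidths in (ii), because its Gaussian
approximation has an error bound of order $\{\ln n/(nh^2)\}^{1/2}$.
\end{remark}

\section{Discussion}\label{sec:disc}

With the prescribed inflation, the limiting coverage in
Theorem~\ref{th:band}(i),(ii) does not depend on $\alpha$. Indeed, the proof
shows that $q_n$ could be replaced by the explicit number $\ell_n$. The
bootstrap may still be preferable in finite samples. Our argument says nothing
about $t_n=0$, and we do not treat the limit distributions or the bands for
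slope and height in Theorems~4 and~5 of \cite{BEH}.

If a bound $|\phi''|\le B$ is known, then $\|\phi^h-\phi\|\le\mu Bh^2/2$. Adding
this amount to the half-width gives a valid band for $\phi$ throughout
Assumption~\ref{a:bw}. Finally, the simulations in \cite{BEH} use windows of
about $100$ pixels with $n\ge128$, so that $nh^2\approx25/n<0.2$. Their good
coverage is thus compatible with part (iii).

\section{Proofs}\label{sec:proofs}

\subsection{Notation}

A \emph{weight function} is a Lipschitz function $F(\bu,\beta)$ on
$\R^2\times[-\pi/2,\pi/2]$ that vanishes for $|\bu|\ge\sqrt2$. All partial
derivatives of $L$ of order at most two are weight functions, and so is
$\dot L^2$. Put
\[
S_F(\bz,\beta)=(nh)^{-1}\sum_i\eps_iF\{(\bz-\bx_i)/h,\beta\}.
\]
The \emph{window} at $\bz$ is the disc with center $\bz$ and radius $\sqrt2h$.
It meets $O\{(nh)^2\}$ cells, and it lies in $[0,1]^2$ if $\bz\in J_h^2$. We
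take $n$ so large that $I$ and $\phi(I)$ are contained in $J_h$.

Let $g$ be $1$ or $m_\phi$ on $[0,1]^2$, and zero outside. Uniformly in
$\bz\in[0,1]^2$ and $\beta$,
\begin{equation}\label{eq:riemann}
(nh)^{-2}\sum_ig(\bx_i)F\{(\bz-\bx_i)/h,\beta\}
=\int g(\bz-h\bu)F(\bu,\beta)\dd\bu+O\{(nh)^{-1}\}.
\end{equation}
To see this, compare each summand with the integral over its cell, which has
area $(nh)^{-2}$ in the variable $\bu$. The graph of $\phi$ meets $O(nh)$ cells
of the window, and on these the integrand is bounded. On each of the other cells
it oscillates by $O\{(nh)^{-1}\}$. In particular, uniformly in $\bz\in J_h^2$
and $\beta$,
\begin{equation}\label{eq:var}
(nh)^{-2}\sum_i\dot L\{(\bz-\bx_i)/h,\beta\}^2=\nu(\beta)+O\{(nh)^{-1}\}.
\end{equation}
The function $\nu$ is smooth and bounded away from zero.

\subsection{Bounds for the noise}

We use Bernstein's inequality in the following form \cite[Theorem~2.10]{BLM}. If
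the $X_i$ are independent and centered, with $|X_i|\le b$ and
$\sum\E X_i^2\le\sigma^2$, then for all $s>0$,
\[
\Pr\Big(\Big|\sum X_i\Big|>\sigma\sqrt{2s}+bs\Big)\le2e^{-s}.
\]

\begin{lemma}\label{lem:max}
Let $A_n$ be a deterministic set of at most $N_n$ vectors $a=(a_i)$ with
$\sum a_i^2\le1$ and $|a_i|\le C/(nh)$, where $\ln N_n=O(\ln n)$. Then
\[
\max_{a\in A_n}\Big|\sum_ia_i\eps_i\Big|\le\sigma\sqrt{2\ln N_n}+O_P(1).
\]
\end{lemma}

\begin{proof}
Let $\eps_i'=\eps_i\mathbf 1\{|\eps_i|\le n^{2/5}\}$. The probability that
$\eps_i'\ne\eps_i$ for some $i$ is at most
$\E[|\eps|^5\mathbf 1\{|\eps|>n^{2/5}\}]\to0$. Since $\sum|a_i|\le n$, we also
have $|\sum a_i\E\eps_i'|\le n\cdot n^{-8/5}\E|\eps|^5\to0$. The variables
$X_i=a_i(\eps_i'-\E\eps_i')$ have total variance at most $\sigma^2$, and are
bounded by $b=2Cn^{-3/5}/h=O(1/\ln n)$. Apply Bernstein's inequality with
$s=\ln N_n+\lambda$, and take a union bound. With probability at least
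$1-2e^{-\lambda}$, for all $a\in A_n$,
\[
\Big|\sum X_i\Big|\le\sigma\sqrt{2\ln N_n}+\sigma\sqrt{2\lambda}+b\ln N_n+b\lambda .
\]
As $b\ln N_n=O(1)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:sup}
For every weight function $F$, the supremum of $|S_F|$ over
$[0,1]^2\times[-\pi/2,\pi/2]$ is $O_P(\sqrt{\ln n})$.
\end{lemma}

\begin{proof}
Each $S_F(\bz,\beta)$ has $O\{(nh)^2\}$ nonzero coefficients, of size
$O\{(nh)^{-1}\}$. After division by a constant, Lemma~\ref{lem:max} thus applies
on an $n^{-3}$-net with $O(n^9)$ points. Moving to the nearest point of the net
changes $S_F$ by at most
$Cn^{-3}h^{-1}(nh)^{-1}\sum|\eps_i|=O_P\{(nh)^{-2}\}$.
\end{proof}

\subsection{The rescaled contrast}

Write $\theta=(w,\beta)$ and $\theta_0(x)=(0,\psi(x))$. On the rectangle
$\Theta_{n,x}=\{\theta:\phi(x)+hw\in J_h,\ |\beta|\le\pi/2\}$ define
\[
\hat\M_n(\theta;x)=\hat M_n\big((x,\phi(x)+hw),\beta\big),\qquad
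\M_n=\E\hat\M_n,\qquad\N_n=\hat\M_n-\M_n .
\]
Then $\hat\theta_n=((\hat\phi_n-\phi)/h,\hat\psi_n)$ maximizes $\hat\M_n$, and
$\theta_n=((\phi_n-\phi)/h,\psi_n)$ maximizes $\M_n$. The limit contrast is
\[
\M(\theta;x)=\tau(x)\int_{\{u_2\ge\phi'(x)u_1\}}L\big((u_1,u_2+w),\beta\big)\dd\bu .
\]
From now on, remainder terms are uniform in $x\in I$ and
$\theta\in\Theta_{n,x}$, and we often omit the argument $x$. For
$|s|\le\sqrt2$, let
\[
\rho(s)=\{\phi(x-hs)-\phi(x)+hs\phi'(x)\}/h=O(h).
\]
The point $(x,\phi(x)+hw)-h\bu$ lies on or below the edge exactly when
\begin{equation}\label{eq:below}
u_2-w\ge\phi'(x)u_1-\rho(u_1).
\end{equation}

\begin{lemma}\label{lem:conv}
For $D=\partial_w^j\partial_\beta^k$ with $0\le j+k\le2$, we have
$D(\M_n-\M)=O(r_n)$ and $D\N_n=O_P(e_n)$.
\end{lemma}

\begin{proof}
In each of the contrasts, $D$ acts by replacing $L$ with the weight function
$F=\partial_{u_2}^j\partial_\beta^kL$. Hence $D\N_n=S_F/(nh)$, and
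Lemma~\ref{lem:sup} gives the second claim. Next, $\int F(\bu,\beta)\dd\bu=0$,
because $\int L((u_1,u_2+w),\beta)\dd\bu=\int K=0$ for all $(w,\beta)$. Let
$\bz=(x,\phi(x)+hw)$. By \eqref{eq:below}, for all $|\bu|\le\sqrt2$ outside a
set of area $O(h)$,
\[
m_\phi(\bz-h\bu)=m(\bz)+\tau(x)\mathbf 1\{u_2-w\ge\phi'(x)u_1\}+O(h).
\]
Insert this into \eqref{eq:riemann}. The constant $m(\bz)$ contributes zero, and
the indicator contributes $D\M$.
\end{proof}

\begin{lemma}\label{lem:limit}
We have $\M(\theta_0)=\tau$ and $\nabla\M(\theta_0)=0$, and
\[
\nabla^2\M(\theta)=-\bH+O(|\theta-\theta_0|),\qquad
\bH=\mathrm{diag}\{V^H,\ \mu\tau K_2'(0)\}.
\]
For every $\delta>0$ there is $c>0$ such that $\M(\theta;x)\le\tau(x)-c$
whenever $x\in I$, $|\beta|\le\pi/2$ and $|\theta-\theta_0(x)|\ge\delta$.
\end{lemma}

\begin{proof}
Consider a half-plane $P=\{\bv:v_2\cos\gamma-v_1\sin\gamma\ge b\}$, and
integrate first in $v_2$. This gives $\int_PK=0$ if $\cos\gamma=0$, and
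otherwise
\begin{equation}\label{eq:half}
\int_PK=\mathrm{sign}(\cos\gamma)\int K_1(s)\,G(s\tan\gamma+b/\cos\gamma)\dd s .
\end{equation}
Now $K_1$ is a probability density, $G(0)=1$, and $|G|<1$ elsewhere. Therefore
\begin{equation}\label{eq:strict}
\int_PK<1\quad\text{unless}\quad P=\{v_2\ge0\},\quad
\text{in which case}\quad\int_PK=1 .
\end{equation}
The substitution $\bv=R_{-\beta}(u_1,u_2+w)$ shows that $\M=\tau\int_PK$ with
$\gamma=\psi-\beta\in(-\pi,\pi)$ and $b=w\cos\psi$. So $\theta_0$ is the unique
maximizer of $\M$, and the maximum is $\tau$. Moreover, $\M$ is continuous in
$(\theta,x)$ and vanishes for $|w|\cos\psi\ge\sqrt2$. The last claim follows by
compactness.

Since $G(t)=1-K_2'(0)t^2/2+O(|t|^3)$, formula \eqref{eq:half} gives, near
$\theta_0$,
\[
\M(\theta)=\tau-\tfrac12\tau K_2'(0)\big\{w^2\cos^2\psi+\mu(\beta-\psi)^2\big\}
+O(|\theta-\theta_0|^3).
\]
This identifies the gradient and the Hessian at $\theta_0$. Finally,
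$\nabla^2\M$ is Lipschitz in $\theta$, uniformly in $x$, because the second
derivatives of $L$ are weight functions.
\end{proof}

\subsection{Asymptotic bias}

\begin{lemma}\label{lem:bias}
We have $h\,\partial_w\M_n(\theta_0)=V^H(\phi^h-\phi)+O(1/n)$.
\end{lemma}

\begin{proof}
Fix $x$, and write $\mathbf p=(x,\phi(x))$, $c=\cos\psi$ and
$L(\bu)=L(\bu,\psi)$. By \eqref{eq:riemann},
\[
\partial_w\M_n(\theta_0)=\int m_\phi(\mathbf p-h\bu)\,\partial_{u_2}L(\bu)\dd\bu
+O\{(nh)^{-1}\}.
\]
After integration by parts, the smooth part $m$ contributes
$h\int(\partial_ym)(\mathbf p-h\bu)L(\bu)\dd\bu$. This is $O(h^2)$, since
$\int L=0$. By \eqref{eq:below} and integration in $u_2$, the jump part
contributes
\[
-\int_{|s|\le\sqrt2}\tau(x-hs)\,L\{s,\ s\tan\psi-\rho(s)\}\dd s .
\]
Now $R_{-\psi}(s,s\tan\psi-\rho)=(s/c-\rho\sin\psi,\,-c\rho)$ and $K_2(0)=0$, so
\[
L\{s,\ s\tan\psi-\rho(s)\}=-c\,\rho(s)K_2'(0)K_1(s/c)+O(h^2).
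\]
Substituting $s=-ct$ and using $\int tK_1(t)\dd t=0$, the jump part becomes
\[
\tau(x)c^2K_2'(0)\int\rho(-ct)K_1(t)\dd t+O(h^2)
=V^H(x)\,\frac{\phi^h(x)-\phi(x)}h+O(h^2).
\]
Multiply by $h$, and recall that $h^3=O(1/n)$.
\end{proof}

\subsection{Rate of convergence: Proof of Theorem~\ref{th:rate}}

Let $S(x)=S_{\dot L}((x,\phi(x)),\psi(x))$, so that
$S=nh\,\partial_w\N_n(\theta_0)$.

\begin{prop}\label{prop:lin}
Uniformly on $I$, we have $|\hat\theta_n-\theta_0|+|\hat\tau_n-\tau|=O_P(r_n)$,
and
\[
n(\hat\phi_n-\phi_n)=S/V^H+o_P(1),\qquad\phi_n=\phi^h+O(1/n).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conv}, $\hat\M_n-\M=O_P(r_n)$. Comparing maxima gives
$\hat\tau_n-\tau=O_P(r_n)$ and $\M(\hat\theta_n)\ge\tau-O_P(r_n)$. By
Lemma~\ref{lem:limit}, $\hat\theta_n-\theta_0\to0$ uniformly in probability.
With probability tending to one, $\hat\theta_n(x)$ is therefore an interior
point of $\Theta_{n,x}$ for all $x\in I$, and
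\[
0=\nabla\hat\M_n(\hat\theta_n)=\nabla\M(\hat\theta_n)+O_P(r_n)
=\{-\bH+o_P(1)\}(\hat\theta_n-\theta_0)+O_P(r_n).
\]
Since $\bH^{-1}$ is bounded on $I$, we get $\hat\theta_n-\theta_0=O_P(r_n)$. The
same argument without noise gives $\nabla\M_n(\theta_n)=0$ and
$\theta_n-\theta_0=O(r_n)$.

By Lemmas~\ref{lem:conv} and \ref{lem:limit},
$\nabla^2\M_n=-\bH+O(r_n+|\theta-\theta_0|)$ and $\nabla^2\N_n=O_P(e_n)$.
Integrating along the segments between $\theta_0$, $\theta_n$ and $\hat\theta_n$
yields
\begin{align*}
0&=\nabla\M_n(\theta_n)=\nabla\M_n(\theta_0)-\bH(\theta_n-\theta_0)+O(r_n^2),\\
0&=\nabla\M_n(\hat\theta_n)-\nabla\M_n(\theta_n)+\nabla\N_n(\hat\theta_n)\\
 &=\{-\bH+O_P(r_n)\}(\hat\theta_n-\theta_n)+\nabla\N_n(\theta_0)+O_P(r_ne_n).
\end{align*}
Multiply the first coordinate of the first equation by $h$. As $\bH$ is diagonal
and $hr_n^2=O(1/n)$, Lemma~\ref{lem:bias} gives $\phi_n=\phi^h+O(1/n)$. Since
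$\nabla\N_n(\theta_0)=O_P(e_n)$, the second equation gives
\[
\hat\theta_n-\theta_n=\bH^{-1}\nabla\N_n(\theta_0)+O_P(r_ne_n).
\]
Multiply its first coordinate by $nh$, and note that
$nh\,r_ne_n=r_n\sqrt{\ln n}\to0$.
\end{proof}

Theorem~\ref{th:rate} follows, because $\|S\|=O_P(\sqrt{\ln n})$ by
Lemma~\ref{lem:sup}. \qed

\subsection{Asymptotic normality: Proof of Theorem~\ref{th:clt}}

For fixed $x$ we have $S(x)=\sum a_i\eps_i$, where $\max|a_i|\to0$ and, by
\eqref{eq:var}, $\sum a_i^2\to V^S(x)$. Thus $\sum|a_i|^3\to0$, and Lyapunov's
theorem gives $S(x)\rightsquigarrow\mathcal N\{0,\sigma^2V^S(x)\}$. Now apply
Proposition~\ref{prop:lin}. \qed

\subsection{Uniform confidence bands: Proof of Theorem~\ref{th:band}}

The next two lemmas are the bounds announced in the introduction.

\begin{lemma}\label{lem:upper}
The process $Z_n=S/(V^S)^{1/2}$ satisfies $\|Z_n\|\le\sigma\ell_n+O_P(1)$.
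\end{lemma}

\begin{proof}
By the chain rule,
\[
S'(x)=h^{-1}S_{\partial_{u_1}\dot L}+h^{-1}\phi'(x)S_{\partial_{u_2}\dot L}
+\psi'(x)S_{\partial_\beta\dot L},
\]
with all three sums evaluated at $((x,\phi(x)),\psi(x))$. Since $V^S$ is $C^1$
and bounded away from zero, Lemma~\ref{lem:sup} gives
$\|Z_n'\|=O_P(\sqrt{\ln n}/h)$. Hence $\|Z_n\|$ exceeds the maximum of $|Z_n|$
over $N=\lfloor h^{-1}\ln n\rfloor$ equally spaced points of $I$ by only
$o_P(1)$. By \eqref{eq:var}, the coefficient vector of $Z_n(x)$ has norm
$1+O\{(nh)^{-1}\}$. By Lemma~\ref{lem:max}, the maximum over the grid is
therefore at most
\[
\big[1+O\{(nh)^{-1}\}\big]\big\{\sigma\sqrt{2\ln N}+O_P(1)\big\}.
\]
It remains to note that $\sqrt{2\ln N}\le\ell_n+(\ln\ln n)/\ell_n=\ell_n+o(1)$.
\end{proof}

\begin{lemma}\label{lem:quant}
For all large $n$ and all values of the data,
$\ \ell_n-3\le q_n\le C\sqrt{\ln n}$.
\end{lemma}

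\begin{proof}
Let $S^\xi_F$ be $S_F$ with $\xi_i$ in place of $\eps_i$. Then
$\|Z_n^\xi\|\le C\sup|S^\xi_{\dot L}|$. The right-hand side does not involve the
data, and it is $O_P(\sqrt{\ln n})$ by Lemma~\ref{lem:sup}. This proves the
upper bound.

For the lower bound, fix the data and choose $N=\lfloor|I|/(3h)\rfloor$ points
of $I$ at mutual distances at least $3h$. Their windows are disjoint, whatever
the values of $\hat\phi_n$. So the values of $Z_n^\xi$ at these points are
independent centered normal variables. By \eqref{eq:var}, their variances are
$1+O\{(nh)^{-1}\}$, uniformly in the data. Put
$u=\sqrt{2\ln N}-2=\ell_n-2+o(1)$. A standard normal variable exceeds $u\geq0$
with probability at least the value of its density at $u+1$, which is
$(2\pi e)^{-1/2}e^{\sqrt{2\ln N}}/N$. For large $n$, each of the $N$ standard
deviations is at least $(\ell_n-3)/u$. Hence, uniformly in the data,
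\[
\Pr\big(\|Z_n^\xi\|\le\ell_n-3\ \big|\ \text{data}\big)
\le\exp\big\{-(2\pi e)^{-1/2}e^{\sqrt{2\ln N}}\big\}\to0 .
\]
This is eventually smaller than $1-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:band}]
Let $\kappa=V^H/(V^S)^{1/2}$ and $\hat\kappa=\hat V^H/(\hat V^S)^{1/2}$. The
function $\kappa$ is bounded and bounded away from zero on $I$. By
Proposition~\ref{prop:lin}, uniformly on $I$,
\[
\hat\kappa/\kappa=1+O_P(r_n),\qquad n\kappa(\hat\phi_n-\phi^h)=Z_n+O_P(1).
\]
Since $r_n\ell_n\to0$, Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:T}
T_n(g_n)\le\sigma\ell_n+O_P\big(1+n\|g_n-\phi^h\|\big).
\end{equation}
By Lemma~\ref{lem:quant} and the condition on $\hat\sigma_n$,
\begin{equation}\label{eq:crit}
(1+t_n)\hat\sigma_nq_n\ge\sigma\ell_n+\sigma t_n\ell_n-O_P(1).
\end{equation}
Under the condition of (i), the remainder terms in \eqref{eq:T} and
\eqref{eq:crit} are $o_P(t_n\ell_n)$. This proves (i); the case $g_n=\phi_n$ is
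covered by Theorem~\ref{th:rate}.

In (ii), $n\|\phi-\phi^h\|=O(1)$. This follows from \eqref{eq:curv} if
$nh^2=O(1)$. If $\phi$ is affine near $I$, then $\phi^h=\phi$ on $I$ for large
$n$. So (i) applies with $g_n=\phi$.

In (iii), the triangle inequality, \eqref{eq:curv} and \eqref{eq:T} give
\[
T_n(\phi)\ge n\,|\hat\kappa(x_0)|\,|\phi^h(x_0)-\phi(x_0)|-T_n(\phi^h)
\ge\{c_0+o_P(1)\}\,nh^2-O_P(\sqrt{\ln n}),
\]
where $c_0=\frac12\mu\kappa(x_0)\cos^2\{\psi(x_0)\}|\phi''(x_0)|>0$. The
critical value $(1+t_n)\hat\sigma_nq_n$ is $O_P(\sqrt{\ln n})$ by
Lemma~\ref{lem:quant}. It is therefore exceeded with probability tending to one.
\end{proof}

\subsection{The two changes to the setting}\label{sec:changes}

This subsection justifies Remarks~\ref{rem:ass} and \ref{rem:comp}. It is not
needed for the theorems.

\emph{The kernel condition.} Conditions (a) and (b) allow $K_2$ to change sign
on $(0,1)$ in such a way that $|G(t)|>1$ for some $t$. If $G(t)>1$, then
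\eqref{eq:half} gives $\M(t/\cos\psi,\psi)=\tau G(t)>\M(\theta_0)$. If
$G(t)<-1$, take $\beta=-\pi/2$ and $w=t\cos\gamma/\cos\psi$, where
$\gamma=\psi+\pi/2$. By \eqref{eq:half}, $\M/\tau\to-G(t)>1$ as $\psi\to\pi/2$,
so again $\M(\theta)>\M(\theta_0)$ for a steep enough edge.
Lemma~\ref{lem:conv} does not use (c). Hence in both cases
$\hat\theta_n$ does not converge to $\theta_0$.

\emph{The search range.} Suppose that $K_2>0$ on $(0,1)$ and that $m\equiv A$ is
constant. At $y=1-h$ and $\beta=\pi/4$, the corner $\{v_1+v_2<-\sqrt2\}$ of the
support of $K$ falls outside the image. By \eqref{eq:riemann} and
Lemma~\ref{lem:sup}, the contrast there converges in probability to
$-A\int_{\{v_1+v_2<-\sqrt2\}}K$, a positive multiple of $A$. For large $A$ this
exceeds $\tau(x)$, the limit of the maximum over $J_h$. The maximizer over
$[h,1-h]$ then lies at the frame of the image.

If $m\equiv0$, the search range is immaterial. For $y\in(1-\sqrt2h,1-h]$ the
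contrast is $O_P(r_n)$. For $y\in[h,\sqrt2h)$ it equals
$\tau(x)\int_PK+O_P(r_n)$, where $P$ is a half-plane whose boundary has distance
$y/h\in[1,\sqrt2]$ from the origin. By \eqref{eq:strict} and compactness,
$\int_PK$ is bounded above by a constant smaller than one. With probability
tending to one, the two search ranges thus have the same maximizers for all
$x\in I$. The upper bound in Lemma~\ref{lem:quant} holds for either range.
Theorem~\ref{th:band}(iii) therefore applies to the example in
Remark~\ref{rem:comp} with the estimator exactly as defined in \cite{BEH}.

\end{document}
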